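\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{condition}[proposition]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\X}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{A Pathwise Proof of the Large Deviation Principle for Stochastic Partial Differential Equations with Poisson Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Budhiraja, Chen and Dupuis proved a large deviation principle for small Poisson perturbations of monotone evolution equations in the dual of a nuclear space. Their proof, like its later simplifications, rests on a variational representation for functionals of a Poisson random measure and on an analysis of randomly controlled equations. We give a short proof of the same theorem that needs neither. Outside an event of probability at most $2e^{-M/\ep}$, the solution obeys a norm bound and a countable list of exponential martingale inequalities. Any sequence of sample paths obeying them, with $\ep\to0$, has a uniformly convergent subsequence, and the Hahn--Banach theorem shows that the limit is driven by a control of cost at most $M$. This one deterministic statement yields both large deviation bounds, the compactness of level sets, and the solvability of the controlled equation.
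\end{abstract}

\section{Introduction}

Evolution equations with Poisson noise describe spatially extended systems that receive random impulses, such as a neuron under synaptic input or a river into which a pollutant is released. Their solutions are often only distributions in the space variable. Kallianpur and Xiong \cite{KX} give a general theory, in the dual of a nuclear space, for equations of the form
\begin{equation}\label{eq:sde}
X^\ep_t=X_0+\int_0^tA(s,X^\ep_s)\,ds+\ep\int_0^t\int_\X G(s,X^\ep_{s-},v)\,\tilde N^{\ep^{-1}}(ds\,dv).
\end{equation}
Here $\tilde N^{\ep^{-1}}$ is a compensated Poisson random measure (PRM) with intensity of order $\ep^{-1}$. The large deviation principle (LDP) for \eqref{eq:sde} as $\ep\to0$ is the main theorem of Budhiraja, Chen and Dupuis \cite[Theorem 3.8]{BCD}.

The proof in \cite{BCD} has three layers. The first is the variational representation for PRMs and the abstract LDP derived from it in \cite{BDM}; see also \cite{BD}. The second is deterministic: the controlled equation is solved by Galerkin approximation, the sets of controls of bounded cost are shown to be compact, and the solution is shown to be continuous in the control. The third treats randomly controlled equations, using the Yamada--Watanabe and Girsanov theorems, tightness criteria and the Skorokhod representation. This scheme has since been carried to many other models \cite{YZZ,XZ,GS}. Its most economical form known to us uses the criterion of \cite{MSZ,LSZZ}, as in \cite{WZZ}. That criterion replaces tightness by a comparison estimate, but retains the first two layers and the randomly controlled equations.

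Our aim is to prove the theorem of \cite{BCD}, under the same hypotheses, without these tools. For each $M>0$ we write down an event $\Omega^\ep_M$ whose complement has probability at most $2e^{-M/\ep}$. We then show (Proposition \ref{prop:key}) that if $\ep_n\to0$ and $\omega_n$ is \emph{any} point of $\Omega^{\ep_n}_M$, then a subsequence of the paths $X^{\ep_n}(\omega_n)$ converges to a solution of the controlled equation. The control costs at most $M$ and is the limit of the scaled noise. The upper bound follows at once. The lower bound needs in addition only Gronwall's inequality and Stirling's formula. Existence for the controlled equation and compactness of the level sets come out as by-products. No result of \cite{BCD,BDM} and no general large deviation theorem is used, and \cite{KX} is needed only to say what $X^\ep$ is. The argument does use the compact embedding that is part of the theorem, so it does not cover the setting of \cite{WZZ}.

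Most of the ingredients have a history. The closest in spirit is Puhalskii's method \cite{Pu1,Pu2}, in which large deviation limit points of the laws are identified through exponential martingales and a uniqueness argument. Here we take limits of individual sample paths instead. Recovering a control from exponential martingale bounds by duality is familiar from \cite{KOV}, and for PRMs from L\'eonard \cite{Le}. Obtaining the lower bound by confining the noise near a control goes back to Azencott \cite{Az}. Our a priori bound uses the Moreau envelope \cite{Mo} and the standard Lyapunov function $\log(1+\|u\|^2)$; cf.\ \cite{FK}. Other approaches to jump equations that avoid variational representations are found in \cite{dA}, in finite dimensions, and in \cite{SZ}, which uses viscosity solutions.

Section \ref{sec:prelim} recalls an exponential inequality and describes the model. Section \ref{sec:ldp} states and proves the LDP. Two standard computations are placed in the Appendix.

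We write $C([0,T]:\mathcal E)$ and $D([0,T]:\mathcal E)$ for the spaces of continuous and of c\`adl\`ag paths in $\mathcal E$, the latter with the Skorokhod topology, and we set $x_{0-}=x_0$. A rate function is a $[0,\infty]$-valued function $I$ with compact level sets $\{I\le M\}$, $M<\infty$. A family $\{X^\ep\}$ satisfies the LDP with rate function $I$ if, for closed $F$ and open $O$,
\[
\limsup_{\ep\to0}\ep\log\PP(X^\ep\in F)\le-\inf_FI,\qquad
\liminf_{\ep\to0}\ep\log\PP(X^\ep\in O)\ge-\inf_OI .
\]

\section{Preliminaries}\label{sec:prelim}

\subsection{Poisson Random Measure and an Exponential Inequality}

Fix $T\in(0,\infty)$, a locally compact Polish space $\X$, and a Borel measure $\nu$ on $\X$ that is finite on compact sets. Put $\X_T=[0,T]\times\X$ and $\nu_T(ds\,dv)=ds\,\nu(dv)$, and let $\|\cdot\|_{L^2}$ be the norm of $L^2(\nu_T)$. For $\ep\in(0,1]$, let $N^{\ep^{-1}}$ be a PRM on $\X_T$ with intensity $\ep^{-1}\nu_T$, relative to a filtration satisfying the usual conditions, and let $\tilde N^{\ep^{-1}}=N^{\ep^{-1}}-\ep^{-1}\nu_T$. For a real predictable integrand $f$ with $\|f\|_{L^2}<\infty$ a.s., write
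\[
\mu^\ep_t(f)=\ep\int_0^t\int_\X f(s,v)\,\tilde N^{\ep^{-1}}(ds\,dv).
\]
By stopping and Doob's inequality, $\|f_n\|_{L^2}\to0$ in probability implies $\sup_t|\mu_t^\ep(f_n)|\to0$ in probability. For these integrals and It\^o's formula, on the line and in Hilbert spaces, see \cite{IW,Me}.

Define
\[
\psi(y)=e^y-1-y\ge0,\qquad \Lambda(f)=\int_{\X_T}\psi(f)\,d\nu_T .
\]
The next lemma is the usual exponential martingale inequality. Its proof is in the Appendix.

\begin{lemma}\label{lem:exp}
Let $f$ be predictable with $\|f\|_{L^2}+\Lambda(f)<\infty$ a.s. Then for $a>0$,
\[
\PP\Big(\sup_{t\le T}\mu^\ep_t(f)>a+\Lambda(f)\Big)\le e^{-a/\ep}.
\]
\end{lemma}

The function conjugate to $\psi$ is
\begin{equation}\label{eq:l}
l(r)=\sup_{y\in\mathbb R}\{y(r-1)-\psi(y)\},
\end{equation}
which equals $r\log r-r+1$ for $r\ge0$ and $\infty$ for $r<0$. The cost of a measurable control $g:\X_T\to[0,\infty)$ is $L_T(g)=\int_{\X_T}l(g)\,d\nu_T$. Let $S^M=\{g:L_T(g)\le M\}$ and $\mathbb S=\bigcup_{M}S^M$.

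\subsection{The Stochastic Equation}

Let $\Phi$ be a countably Hilbertian nuclear space with increasing norms $\|\cdot\|_r$, $r=0,1,\dots$. Let $\Phi_r$ be the corresponding completions and $\Phi_{-r}$ their duals, with $\Phi_0$ identified with its dual, so that $\Phi'=\bigcup_r\Phi_{-r}$. The action of $u\in\Phi'$ on $\phi\in\Phi$ is written $u[\phi]$. As in \cite{KX,BCD}, we are given $\{\phi_j\}_{j\ge1}\subset\Phi$ that is an orthonormal basis of $\Phi_0$ and an orthogonal basis of every $\Phi_r$. Thus $\Phi_{-r}$ consists of the $u\in\Phi'$ for which
\[
\|u\|_{-r}^2=\sum_j\|\phi_j\|_r^{-2}\,u[\phi_j]^2
\]
is finite. In particular, $\|\cdot\|_{-r}$ is lower semicontinuous under convergence of the coordinates $u[\phi_j]$. Let $\theta_r:\Phi_{-r}\to\Phi_r$ be the linear isometry with $\theta_r\phi_j=\|\phi_j\|_r^{-2}\phi_j$.

The coefficients $A:[0,T]\times\Phi'\to\Phi'$ and $G:[0,T]\times\Phi'\times\X\to\Phi'$ are measurable and satisfy the following condition, which is \cite[Condition 2.7]{BCD}.

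\begin{condition}\label{cond:sde}
For some $p_0\in\mathbb N$ and each $p\ge p_0$ there are $q=q(p)\ge p$ and $K<\infty$ with the following properties, for all $t\in[0,T]$, $\phi\in\Phi$ and $u,u'\in\Phi_{-p}$.
\begin{enumerate}
\item (Continuity) The maps $u\mapsto A(t,u)$ and $u\mapsto G(t,u,\cdot)$ take $\Phi_{-p}$ continuously into $\Phi_{-q}$ and $L^2(\X,\nu;\Phi_{-p})$, respectively.
\item (Coercivity) $2A(t,\phi)[\theta_p\phi]\le K(1+\|\phi\|_{-p}^2)$.
\item (Growth) Both $\|A(t,u)\|_{-q}^2$ and $\int_\X\|G(t,u,v)\|_{-p}^2\,\nu(dv)$ are at most $K(1+\|u\|_{-p}^2)$.
\item (Monotonicity)
\[
2\langle A(t,u)-A(t,u'),u-u'\rangle_{-q}+\int_\X\|G(t,u,v)-G(t,u',v)\|_{-q}^2\,\nu(dv)\le K\|u-u'\|_{-q}^2 .
\]
\end{enumerate}
\end{condition}

From now on fix $p\ge p_0$, a point $X_0\in\Phi_{-p}$, and any $p_1\ge p$ for which the injection $\Phi_{-p}\to\Phi_{-p_1}$ is Hilbert--Schmidt, that is,
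\begin{equation}\label{eq:HS}
\sum_j\|\phi_j\|_p^2\big/\|\phi_j\|_{p_1}^2<\infty .
\end{equation}
Put $q=q(p)$ and $q_1=q(p_1)$, and take one constant $K$ that serves for both $p$ and $p_1$.

\begin{theorem}[{\cite[Theorems 6.2.2 and 6.3.1]{KX}}]
Under Condition \ref{cond:sde} there is a pathwise unique adapted process $X^\ep$ with paths in $D([0,T]:\Phi_{-p_1})$ that satisfies \eqref{eq:sde} when both sides are applied to any $\phi\in\Phi$.
\end{theorem}

\section{Large Deviation Principle}\label{sec:ldp}

Define
\[
\|G(t,v)\|_{0,-p}=\sup_{u\in\Phi_{-p}}\frac{\|G(t,u,v)\|_{-p}}{1+\|u\|_{-p}},\qquad
\|G(t,v)\|_{1,-q}=\sup_{u\ne u'\in\Phi_{-q}}\frac{\|G(t,u,v)-G(t,u',v)\|_{-q}}{\|u-u'\|_{-q}} .
\]
In this section we assume Condition \ref{cond:sde} and the following one, which combines \cite[Conditions 3.1 and 3.5]{BCD}.

\begin{condition}[Exponential Integrability]\label{cond:exp}
For some $\delta>0$, the functions $\exp(\delta\|G\|_{0,-p}^2)$ and $\exp(\delta\|G\|_{1,-q}^2)$ are $\nu_T$-integrable over every Borel set of finite $\nu_T$-measure.
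\end{condition}

We use this condition only through its consequence that $\Gamma=1+\|G\|_{0,-p}+\|G\|_{1,-q}$ satisfies
\begin{equation}\label{eq:Gamma}
\int_Ee^{c\Gamma}\,d\nu_T<\infty\qquad\text{whenever }c<\infty\text{ and }\nu_T(E)<\infty .
\end{equation}
All our test functions will lie in the vector space $\HH=\bigcup_{c>0}\HH_c$, where
\[
\HH_c=\{f\in L^2(\nu_T):\ |f|\le c\Gamma\text{ a.e.},\ \|f\|_{L^2}\le c\}.
\]
If $\nu_T(E)<\infty$, then $\HH$ contains $\Gamma1_E$ and all bounded measurable functions vanishing off $E$. If $x$ is a measurable path with $\sup_t\|x_t\|_{-p}\le R$, then by the growth condition $(s,v)\mapsto\|G(s,x_s,v)\|_{-p}$ belongs to $\HH_c$, with $c$ depending on $x$ only through $R$.

\begin{lemma}\label{lem:lip}
On each $\HH_c$, the functional $\Lambda$ is bounded and is Lipschitz for $\|\cdot\|_{L^2}$.
\end{lemma}

\begin{proof}
First, $\nu_T(\Gamma>c_0)<\infty$ for some $c_0$. Otherwise, $\nu_T$ being $\sigma$-finite and nonatomic, each set $\{\Gamma>n\}$ would have a subset of measure $2^{-n}$. The union $E$ of these subsets would have finite measure and satisfy $\int_Ee^\Gamma d\nu_T\ge(e/2)^n$ for all $n$, contrary to \eqref{eq:Gamma}. Hence for $f\in\HH_c$,
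\[
\|fe^{c\Gamma}\|_{L^2}^2\le c^2e^{2cc_0}+\int_{\{\Gamma>c_0\}}e^{4c\Gamma}\,d\nu_T<\infty .
\]
For $f,f'\in\HH_c$ the mean value theorem gives $|\psi(f)-\psi(f')|\le|f-f'|(|f|+|f'|)e^{c\Gamma}$. Now apply the Cauchy--Schwarz inequality, and note that $\Lambda(0)=0$.
\end{proof}

By \eqref{eq:l} and the inequality $\psi(y)\le\psi(|y|)$, it follows that
\begin{equation}\label{eq:young}
\int_{\X_T}|f|\,|g-1|\,d\nu_T\le\Lambda(|f|)+L_T(g)<\infty,\qquad f\in\HH,\ g\in\mathbb S .
\end{equation}
For $g\in\mathbb S$ consider the controlled equation
\begin{equation}\label{eq:skel}
x_t=X_0+\int_0^tA(s,x_s)\,ds+\int_0^t\int_\X G(s,x_s,v)(g(s,v)-1)\,\nu(dv)\,ds .
\end{equation}
By a solution we mean a path $x\in C([0,T]:\Phi_{-p_1})$ with $\sup_t\|x_t\|_{-p}<\infty$ that satisfies \eqref{eq:skel} when both sides are applied to any $\phi\in\Phi$. For any continuous path with this bound, the growth condition and \eqref{eq:young} show that both integrals exist as Bochner integrals in $\Phi_{-q}$. It is therefore enough to test \eqref{eq:skel} against the $\phi_j$, and the equation then holds in $\Phi_{-q}$.

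\begin{theorem}\label{thm:skel}
For every $g\in\mathbb S$, equation \eqref{eq:skel} has exactly one solution $\tilde X^g$. Moreover, $\sup_{g\in S^M}\sup_t\|\tilde X^g_t\|_{-p}<\infty$ for every $M<\infty$.
\end{theorem}

With $\inf\varnothing=\infty$, define
\[
I(x)=\inf\{L_T(g):\ g\in\mathbb S,\ \tilde X^g=x\},\qquad x\in D([0,T]:\Phi_{-p_1}).
\]
The main result is the following, which is \cite[Theorem 3.8]{BCD}.

\begin{theorem}\label{thm:ldp}
Under Conditions \ref{cond:sde} and \ref{cond:exp}, $I$ is a rate function on $D([0,T]:\Phi_{-p_1})$, and $\{X^\ep\}$ satisfies the LDP on this space with rate function $I$.
\end{theorem}

\begin{remark}
(a) The solution furnished by \cite[Theorem 3.7]{BCD} is bounded in $\Phi_{-p}$. It is therefore our $\tilde X^g$, and $I$ is the rate function of \cite{BCD}. We include the bound in the definition of a solution because the monotonicity condition for $(p,q)$ concerns points of $\Phi_{-p}$.

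(b) We do not require $\|G\|_{0,-p}$ and $\|G\|_{1,-q}$ to lie in $L^2(\nu_T)$. This property is used in \cite[(3.6) and Remark 3.6]{BCD}, and its analogue is assumed in \cite{WZZ,GS}, but the two conditions do not imply it. For example, let $\nu$ be Lebesgue measure on $\mathbb R$, $A=0$, and $G(t,u,v)=\chi(u[\phi_1]-v)\phi_1$ with $0\ne\chi\in C_c^\infty(\mathbb R)$. Both conditions hold, and $\|G\|_{1,-q}$ is a nonzero constant.
\end{remark}

Section \ref{sec:bound} bounds $X^\ep$ in $\Phi_{-p}$, and Section \ref{sec:limits} contains the compactness statement for sample paths. The two theorems are deduced from it in Sections \ref{sec:skel} and \ref{sec:proof}. We write $\|x\|_*=\sup_{t\le T}\|x_t\|_{-p_1}$. Convergence in $\|\cdot\|_*$ implies Skorokhod convergence.

\subsection{An A Priori Bound}\label{sec:bound}

The drift need not take values in $\Phi_{-p}$, so It\^o's formula does not apply directly to $\|X^\ep\|_{-p}^2$. We use its Moreau envelopes. With $a_j=\|\phi_j\|_p^{-2}$, $b_j=\|\phi_j\|_{q_1}^{-2}$ and $n\in\mathbb N$, set
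\begin{equation}\label{eq:moreau}
|u|_n^2=\min_{w\in\Phi_{-p}}\big\{\|w\|_{-p}^2+n\|u-w\|_{-q_1}^2\big\}
=\sum_j\frac{na_jb_j}{a_j+nb_j}\,u[\phi_j]^2,\qquad u\in\Phi_{-q_1}.
\end{equation}
The minimum is computed coordinatewise, and is attained at $w[\phi_j]=nb_ju[\phi_j]/(a_j+nb_j)$. Thus $|\cdot|_n$ is an equivalent Hilbert norm on $\Phi_{-q_1}$, with inner product $(\cdot,\cdot)_n$, and $|u|_n\uparrow\|u\|_{-p}\in[0,\infty]$ as $n\to\infty$.

\begin{lemma}\label{lem:coer}
For all $n\in\mathbb N$, $t\in[0,T]$ and $u\in\Phi_{-p_1}$,
\[
2(A(t,u),u)_n+\int_\X|G(t,u,v)|_n^2\,\nu(dv)\le2K(1+|u|_n^2).
\]
\end{lemma}

\begin{proof}
Both sides are continuous on $\Phi_{-p_1}$, so we may assume that $u$ is a finite linear combination of the $\phi_j$. Then so is the minimizer $w$, and $(\eta,u)_n=\eta[\theta_pw]=n\langle\eta,u-w\rangle_{-q_1}$ for all $\eta\in\Phi_{-q_1}$. This identity and \eqref{eq:moreau} give
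\begin{align*}
(A(t,u),u)_n&=A(t,w)[\theta_pw]+n\langle A(t,u)-A(t,w),u-w\rangle_{-q_1},\\
|G(t,u,v)|_n^2&\le\|G(t,w,v)\|_{-p}^2+n\|G(t,u,v)-G(t,w,v)\|_{-q_1}^2 .
\end{align*}
By coercivity and growth at $p$ and monotonicity at $p_1$, the expression in the lemma is at most $2K(1+\|w\|_{-p}^2)+Kn\|u-w\|_{-q_1}^2\le 2K(1+|u|_n^2)$.
\end{proof}

\begin{lemma}\label{lem:bound}
Almost surely $\sup_t\|X^\ep_t\|_{-p}<\infty$. For each $M>0$ there is $R_M<\infty$ such that
\[
\PP\Big(\sup_{t\le T}\|X^\ep_t\|_{-p}>R_M\Big)\le e^{-M/\ep}\qquad\text{for all }\ep\in(0,1].
\]
\end{lemma}

\begin{proof}
Write $X=X^\ep$. Its paths are bounded in $\Phi_{-p_1}$, so by growth at $p_1$, \eqref{eq:sde} holds as an equation between semimartingales in $\Phi_{-q_1}$. Put $Y=1+|X|_n^2$ and
\[
\beta_n=\frac{2(A(s,X_{s-}),X_{s-})_n}{Y_{s-}},\qquad
\xi_n=\frac{2(G(s,X_{s-},v),X_{s-})_n}{Y_{s-}},\qquad
\gamma_n=\frac{|G(s,X_{s-},v)|_n}{\sqrt{Y_{s-}}} .
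\]
Then $|\xi_n|\le2\gamma_n$, and $\beta_n+\int_\X\gamma_n^2\,d\nu\le2K$ by Lemma \ref{lem:coer}. It\^o's formula reads
\[
\frac{dY_s}{Y_{s-}}=\beta_n\,ds+\ep\int_\X\xi_n\,\tilde N^{\ep^{-1}}(ds\,dv)+\ep^2\int_\X\gamma_n^2\,N^{\ep^{-1}}(ds\,dv).
\]
Since $\ep\le1$, the process $e^{-2Kt}Y_t$ is a positive local supermartingale, and so $\PP(\sup_tY_t>r)\le e^{2KT}(1+\|X_0\|_{-p}^2)/r$. Letting $n\to\infty$ and then $r\to\infty$ proves the first assertion.

Applying It\^o's formula again,
\[
\log Y_t=\log Y_0+\int_0^t\beta_n\,ds+\mu^\ep_t(\xi_n)
+\int_0^t\int_\X\big[\log(1+\ep\xi_n+\ep^2\gamma_n^2)-\ep\xi_n\big]N^{\ep^{-1}}(ds\,dv).
\]
The bracket is at most $\ep^2\gamma_n^2$, and also at most $2\log(1+\ep\gamma_n)+2\ep\gamma_n\le4\ep\gamma_n$. Replace it by $\ep\min(\gamma_n^2,4\gamma_n)$ and compensate. With $h_n=\xi_n+\min(\gamma_n^2,4\gamma_n)$ we obtain
\begin{equation}\label{eq:log}
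\log(1+|X_t|_n^2)\le\log(1+\|X_0\|_{-p}^2)+2KT+\mu^\ep_t(h_n),\qquad t\le T .
\end{equation}

Define $\gamma$ and $h$ like $\gamma_n$ and $h_n$, using the norm and inner product of $\Phi_{-p}$. By the first assertion, almost surely $h_n\to h$ $\nu_T$-a.e., and $|h_n|\le6\|G(s,X_{s-},v)\|_{-p}\in L^2(\nu_T)$. Hence $\|h_n-h\|_{L^2}\to0$ a.s., and \eqref{eq:log} holds with $\|X_t\|_{-p}$ and $h$ in place of $|X_t|_n$ and $h_n$. Finally, $|h|\le6\gamma$, $\gamma\le\sqrt2\,\Gamma$ and $\|\gamma\|_{L^2}^2\le KT$. By Lemma \ref{lem:lip}, $\Lambda(h)\le C$ for a nonrandom $C$ that does not depend on $\ep$. Lemma \ref{lem:exp} now gives the second assertion, with $\log(1+R_M^2)=\log(1+\|X_0\|_{-p}^2)+2KT+C+M$.
\end{proof}

\subsection{Limits of Sample Paths}\label{sec:limits}

Controls will be produced by the following duality lemma.

\begin{lemma}\label{lem:dual}
Let $f_1,f_2,\ldots\in\HH$ and $m_1,m_2,\ldots\in\mathbb R$. Suppose that
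\[
\sum_i\alpha_im_i\le M+\Lambda\Big(\sum_i\alpha_if_i\Big)
\]
for every finitely supported rational sequence $\alpha$. Then there is $g\in S^M$ such that $m_i=\int f_i(g-1)\,d\nu_T$ for all $i$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lip} the hypothesis extends to real $\alpha$. Scaling $\alpha$ shows that $\sum\alpha_if_i=0$ forces $\sum\alpha_im_i=0$, so $J(f_i)=m_i$ defines a linear functional on the span of the $f_i$. A linear functional on a subspace that is dominated by a real-valued convex function on the whole space has a linear extension with the same property (the Hahn--Banach theorem, \cite[Theorem III.5]{RS}). We may thus extend $J$ to $\HH$ with $J\le M+\Lambda$. Then $k|J(h)|\le M+\Lambda(k|h|)$ for all $k>0$ and $h\in\HH$, so Lemma \ref{lem:lip} gives, for each $c$,
\begin{equation}\label{eq:cont}
J(h_n)\to0\qquad\text{whenever }h_n\in\HH_c\text{ and }\|h_n\|_{L^2}\to0 .
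\end{equation}

Take sets $B_n\uparrow\X_T$ of finite measure. By \eqref{eq:cont}, $E\mapsto J(1_E)$ is a signed measure on each $B_n$, and it vanishes on null sets. Call its density $g-1$. Approximation by simple functions gives
\begin{equation}\label{eq:rep}
J(f)=\int f(g-1)\,d\nu_T
\end{equation}
for bounded $f$ vanishing off some $B_n$. Choosing $f=1_{B_n}\log((g\vee e^{-n})\wedge e^n)$, we find
\[
\int_{B_n}\max_{|y|\le n}\{y(g-1)-\psi(y)\}\,d\nu_T=J(f)-\Lambda(f)\le M .
\]
By \eqref{eq:l} and monotone convergence, $g\ge0$ a.e.\ and $L_T(g)\le M$. For arbitrary $f\in\HH$, apply \eqref{eq:rep} to $f1_{B_n\cap\{|f|\le n\}}$ and let $n\to\infty$, using \eqref{eq:cont} on the left and \eqref{eq:young} on the right. Thus \eqref{eq:rep} holds on $\HH$.
\end{proof}

We now define the events $\Omega^\ep_M$. Let $\TT$ be a countable dense subset of $[0,T]$ containing $0$ and $T$. Let $E_1,E_2,\ldots$ be sets of finite measure that cover $\X_T$, generate its Borel $\sigma$-field, and form a family closed under finite intersections. For a path $x\in D([0,T]:\Phi_{-p_1})$ that is bounded in $\Phi_{-p}$, list as $f^x_1,f^x_2,\ldots$ the functions
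\begin{equation}\label{eq:list}
1_{E_i}(s,v)\quad(i\in\mathbb N)\qquad\text{and}\qquad 1_{[0,r]}(s)\,G(s,x_{s-},v)[\phi_j]\quad(r\in\TT,\ j\in\mathbb N).
\end{equation}
List their finite rational linear combinations as $F^x_1,F^x_2,\ldots$. Both enumerations are chosen independently of $x$, and all these functions belong to $\HH$. For $M>0$, let $\Omega^\ep_M$ be the event that $\sup_t\|X^\ep_t\|_{-p}\le R_M$ and
\begin{equation}\label{eq:good}
\sup_{t\le T}\mu^\ep_t\big(F^{X^\ep}_k\big)\le M+k\ep+\Lambda\big(F^{X^\ep}_k\big)\qquad\text{for all }k\ge1 .
\end{equation}
We remove from $\Omega^\ep_M$ the null set on which one of the following countably many identities fails for some $t$: equation \eqref{eq:sde} tested against $\phi_j$; the rational linear relations among these integrals; $\mu_t^\ep(1_{[0,r]}f)=\mu^\ep_{t\wedge r}(f)$ for $r\in\TT$ and $f$ in the list; and $\mu^\ep_T(1_{E_i})=\ep N^{\ep^{-1}}(E_i)-\nu_T(E_i)$. By Lemmas \ref{lem:exp} and \ref{lem:bound},
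\begin{equation}\label{eq:prob}
1-\PP(\Omega^\ep_M)\le e^{-M/\ep}\Big(1+\sum_{k\ge1}e^{-k}\Big)\le2e^{-M/\ep}.
\end{equation}

\begin{proposition}\label{prop:key}
Let $M>0$, $\ep_n\to0$ and $\omega_n\in\Omega^{\ep_n}_M$. Then there are $g\in S^M$ and a solution $x$ of \eqref{eq:skel} with $\sup_t\|x_t\|_{-p}\le R_M$ such that, along a subsequence,
\[
\|X^{\ep_n}(\omega_n)-x\|_*\to0\qquad\text{and}\qquad
\ep_nN^{\ep_n^{-1}}(E_i)(\omega_n)\to\int_{E_i}g\,d\nu_T\quad\text{for every }i .
\]
\end{proposition}

\begin{proof}
Write $x^n=X^{\ep_n}(\omega_n)$.

\emph{Compactness.} Fix $j$. For $r<r'$ in $\TT$ and $m\in\mathbb N$, the two functions
\[
\pm m1_{(r,r']}(s)\,G(s,x^n_{s-},v)[\phi_j]
\]
occur among the $F^{x^n}_k$, with indices $k$ independent of $n$. They lie in $\HH_c$ and have $L^2$ norm at most $c\sqrt{r'-r}$, where $c$ does not depend on $n,r,r'$. Apply \eqref{eq:good} and Lemma \ref{lem:lip} to them and divide by $m$. Since the drift $A(s,x^n_s)[\phi_j]$ is bounded uniformly in $s$ and $n$, equation \eqref{eq:sde} yields
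\begin{equation}\label{eq:mod}
\limsup_{n\to\infty}\sup_{t\in[r,r']}\big|x^n_t[\phi_j]-x^n_r[\phi_j]\big|\le\kappa_j(r'-r),\qquad
\kappa_j(\tau)=\inf_{m}\Big\{\frac Mm+C_{j,m}\sqrt\tau\Big\},
\end{equation}
with constants $C_{j,m}$ independent of $r,r'$. Note that $\kappa_j(\tau)\downarrow0$ as $\tau\downarrow0$.

Pass to a subsequence along which $x^n_r[\phi_j]$ converges for all $r\in\TT$ and all $j$. Using \eqref{eq:mod} on a partition of $[0,T]$ with points in $\TT$ and mesh $\tau$, we get $\limsup_{n,n'}\sup_t|x^n_t[\phi_j]-x^{n'}_t[\phi_j]|\le2\kappa_j(\tau)$. So each coordinate converges uniformly, and by \eqref{eq:mod} its limit is continuous. For $\|u\|_{-p}\le2R_M$,
\[
\|u\|_{-p_1}^2\le\sum_{j\le d}\|\phi_j\|_{p_1}^{-2}u[\phi_j]^2+4R_M^2\sup_{j>d}\frac{\|\phi_j\|_p^2}{\|\phi_j\|_{p_1}^2},
\]
and the last term tends to $0$ as $d\to\infty$ by \eqref{eq:HS}. Hence $\|x^n-x\|_*\to0$ for some $x\in C([0,T]:\Phi_{-p_1})$ with $\sup_t\|x_t\|_{-p}\le R_M$.

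\emph{Identification of the limit.} Continuity at $p_1$, the growth condition and dominated convergence in $s$ give
\[
\int_0^T\big|A(s,x^n_s)[\phi_j]-A(s,x_s)[\phi_j]\big|\,ds\to0,\qquad \|f^{x^n}_i-f^x_i\|_{L^2}\to0 .
\]
For fixed $k$ the functions $F^{x^n}_k$ and $F_k^x$ lie in one $\HH_c$, so $\Lambda(F^{x^n}_k)\to\Lambda(F^x_k)$ by Lemma \ref{lem:lip}. Taking $F_k=\pm f_i$ in \eqref{eq:good} shows that $\mu^{\ep_n}_T(f_i^{X^{\ep_n}})(\omega_n)$ is bounded in $n$. Along a further subsequence it converges, for every $i$, to some $m_i$. Letting $n\to\infty$ in \eqref{eq:good} with $t=T$, we obtain the hypothesis of Lemma \ref{lem:dual} for $(f^x_i)$ and $(m_i)$. So there is $g\in S^M$ with
\[
\mu^{\ep_n}_T\big(f_i^{X^{\ep_n}}\big)(\omega_n)\to\int_{\X_T}f^x_i(g-1)\,d\nu_T\qquad\text{for every }i .
\]
For the first kind of function in \eqref{eq:list}, this is the asserted convergence of the noise. For the second kind, it lets us pass to the limit in \eqref{eq:sde}, tested against $\phi_j$ at a time in $\TT$, and gives \eqref{eq:skel} tested in the same way. Both sides are continuous in time, so $x$ solves \eqref{eq:skel}.
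\end{proof}

\subsection{Proof of Theorem \ref{thm:skel}}\label{sec:skel}

Fix $g\in\mathbb S$.

\emph{Uniqueness.} Let $x$ and $y$ be solutions. Their difference $z=x-y$ is absolutely continuous in $\Phi_{-q}$. Write $\|G(s,x_s,v)-G(s,y_s,v)\|_{-q}=\rho(s,v)\|z_s\|_{-q}$, with $\rho=0$ when $z_s=0$, so that $\rho\le\Gamma$. By monotonicity, for a.e.\ $s$,
\[
\frac d{ds}\|z_s\|_{-q}^2\le\Big(K+\int_\X\big(2\rho|g-1|-\rho^2\big)\,d\nu\Big)\|z_s\|_{-q}^2 .
\]
On $\{g\le2\}$ the integrand is at most $(g-1)^2\le4l(g)$, because $l(1)=l'(1)=0$ and $l''\ge1/2$ on $(0,2]$. On $\{g>2\}$, a set of measure at most $L_T(g)/l(2)$, it is at most $2\Gamma|g-1|$. Both majorants are $\nu_T$-integrable on their sets, the second by \eqref{eq:young}. Gronwall's inequality gives $z=0$.

\emph{Existence.} Consider the events
\[
U^\ep_m=\Big\{\Big|\ep N^{\ep^{-1}}(E_i)-\int_{E_i}g\,d\nu_T\Big|\le\frac1m\ \text{ for }i=1,\dots,m\Big\}.
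\]
Each involves only finitely many Poisson variables, and Stirling's formula gives (see the Appendix)
\begin{equation}\label{eq:stirling}
\liminf_{\ep\to0}\ep\log\PP(U^\ep_m)\ge-L_T(g).
\end{equation}
Let $M>L_T(g)$. By \eqref{eq:prob} and \eqref{eq:stirling}, for every $m$,
\begin{equation}\label{eq:lower}
\liminf_{\ep\to0}\ep\log\PP(U^\ep_m\cap\Omega^\ep_M)\ge-L_T(g).
\end{equation}
In particular there exist sequences
\begin{equation}\label{eq:seq}
\ep_m<1/m,\qquad\omega_m\in U^{\ep_m}_m\cap\Omega^{\ep_m}_M .
\end{equation}
Apply Proposition \ref{prop:key} to any such sequence. The control it provides has the same finite integral as $g$ over every $E_i$, and so equals $g$ a.e. The limit path is therefore a solution of \eqref{eq:skel} for the given $g$. It is bounded by $R_M$ in $\Phi_{-p}$, which also proves the last assertion of the theorem. \qed

\subsection{Proof of Theorem \ref{thm:ldp}}\label{sec:proof}

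\emph{Upper bound.} Let $F$ be closed. We may assume $\inf_FI>0$. Take $0<M<\inf_FI$. If $\Omega^\ep_M$ met $\{X^\ep\in F\}$ for arbitrarily small $\ep$, Proposition \ref{prop:key} would give $x\in F$ with $I(x)\le M$, which is impossible. So by \eqref{eq:prob}, $\PP(X^\ep\in F)\le2e^{-M/\ep}$ for all small $\ep$. Let $M\uparrow\inf_FI$.

\emph{Lower bound.} Let $g\in\mathbb S$, $M>L_T(g)$ and $\eta>0$. There is an $m$ such that
\begin{equation}\label{eq:incl}
U^\ep_m\cap\Omega^\ep_M\subset\{\|X^\ep-\tilde X^g\|_*<\eta\}\qquad\text{for all }\ep<1/m .
\end{equation}
Otherwise we could choose a sequence as in \eqref{eq:seq} with $\|X^{\ep_m}(\omega_m)-\tilde X^g\|_*\ge\eta$ for all $m$. But Section \ref{sec:skel} shows that, for every sequence as in \eqref{eq:seq}, a subsequence of these paths converges to $\tilde X^g$. An open set $O$ containing $\tilde X^g$ contains a $\|\cdot\|_*$-ball around it. Hence \eqref{eq:lower} and \eqref{eq:incl} give $\liminf_{\ep\to0}\ep\log\PP(X^\ep\in O)\ge-L_T(g)$. Optimize over all $g$ with $\tilde X^g\in O$.

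\emph{Compactness of level sets.} Suppose $I(x^n)\le M_0$ for all $n$, and let $M>M_0$. Write $x^n=\tilde X^{g_n}$ with $L_T(g_n)<M$. By \eqref{eq:lower} and \eqref{eq:incl}, applied to $g_n$, there are $\ep_n<1/n$ and $\omega_n\in\Omega^{\ep_n}_M$ with $\|X^{\ep_n}(\omega_n)-x^n\|_*<1/n$. By Proposition \ref{prop:key}, a subsequence of $(x^n)$ converges uniformly to some $x$ with $I(x)\le M$. The same argument applies to this subsequence with any other $M>M_0$, so $I(x)\le M_0$. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:exp}}

Let $Z_t=\exp\{\ep^{-1}(\mu^\ep_t(f)-\Lambda(1_{[0,t]}f))\}$. By It\^o's formula,
\[
Z_t=1+\int_0^t\int_\X Z_{s-}\,f\,d\tilde N^{\ep^{-1}}+\int_0^t\int_\X Z_{s-}\,\psi(f)\,d\tilde N^{\ep^{-1}} .
\]
Both integrals are local martingales, because $f\in L^2(\nu_T)$ and $\psi(f)\in L^1(\nu_T)$ a.s. Hence $Z$ is a positive supermartingale with $Z_0=1$. Since $\psi\ge0$, the event in the lemma implies $\sup_tZ_t>e^{a/\ep}$. By the maximal inequality this has probability at most $e^{-a/\ep}$. \qed

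\subsection{Proof of (\ref{eq:stirling})}

Split $E_1\cup\dots\cup E_m$ into finitely many disjoint Borel cells $D$, so that each $E_i$ with $i\le m$ is a union of cells. Cells of measure zero can be ignored. For the others put $a_D=\nu_T(D)$ and $b_D=\int_Dg\,d\nu_T$, which is finite by \eqref{eq:young}. The variables $N^{\ep^{-1}}(D)$ are independent and Poisson with means $a_D/\ep$. Stirling's formula and Jensen's inequality give
\[
\lim_{\ep\to0}\ep\log\PP\big(N^{\ep^{-1}}(D)=\lfloor b_D/\ep\rfloor\big)=-a_D\,l(b_D/a_D)\ge-\int_Dl(g)\,d\nu_T .
\]
For small $\ep$ the intersection of these events is contained in $U^\ep_m$, up to a null set. Summing over the cells proves \eqref{eq:stirling}. \qed

\end{document}
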